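# Hadamard Order and Regional Superfluidity in Repulsive Moiré Time Crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A condensate driven at four frequencies in a square box has been proposed as a moiré time crystal with regional superfluidity. We derive its interacting Floquet phase space theory from the laboratory Gross-Pitaevskii equation, with an error bound. Wall reflections produce a ring exchange between the corners of every rectangle of moiré cells. We prove that, for any repulsion, this exchange makes the ground state in a deep $p\times p$ moiré lattice a complex Hadamard matrix. Each cell is then coherent, the coherence across cells vanishes along both axes, and the drive period is multiplied by $p$. For $p\ge3$ and strong repulsion, time-translation symmetry is broken at every lattice depth.

*Introduction*—Resonant driving turns the orbit of a trapped atom into a lattice in Floquet phase space (FPS) [1]. Liang, Zhang, and Zhang [2] used this mechanism to generate a twisted bilayer potential in a box with no optical lattice. Their simulations showed a regional superfluid, whose coherence ends at the moiré scale and whose wave function has a multiplied period. A dissipative moiré time crystal has since been observed in Rydberg gases [3]. In static moiré lattices, superfluid islands have been found numerically in strongly correlated regimes [4].

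The origin of the regional superfluid remains open. The analytical account in Ref. [2] uses a contact repulsion in FPS. As we show below, the mean-field ground state of that model is unique and fully coherent between moiré cells. The two-dimensional time crystals of bouncing atoms [5,6] break the symmetry through attraction, in models with density-density couplings. Pair hopping and ring exchange have been proposed as engineered terms in time lattices [7,8].

Here we show that the box of Ref. [2] already contains a ring exchange of unlimited range, and that this term selects a regional superfluid as the ground state. We prove three results: the interacting secular equation, the Hadamard form of its low-energy states, and criteria for symmetry breaking at arbitrary depth. All three concern mean-field theory. The proofs are in the Supplemental Material.

*Model*—We measure lengths in $L/\pi$ and energies in $\hbar^2\pi^2/2m_aL^2$, where $L$ is the box width and $m_a$ the atomic mass. The condensate obeys

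$$
i\partial_t\psi=-\nabla^2\psi+S(x)S(y)f(t)\psi+4\gamma|\psi|^2\psi \tag{1}
$$

on $[0,\pi]^2$, with hard walls and $\gamma>0$. Integrals over the box, the torus $[0,2\pi)^2$, and its circles use measures of total mass one. In the notation of Ref. [2], $\gamma=m_a\eta gN/2\pi^2\hbar^2$.

The modulation is

$$
f(t)=-\frac{V}{s_ns_m}\sum_G\cos(G\cdot\Omega\,t),\qquad G\in\{(n,\pm m),(m,\pm n)\},
$$

with $V\ge0$. Here $s_j$ are the Fourier coefficients of the even extension of the real profile $S$. We assume $s_j=O(j^{-2})$ and $s_ns_m\ne0$. The profile $S=(x-\pi/2)^2$ of Ref. [2] qualifies for even $n,m$, and $S=x^2$ qualifies for all $n,m$.

We take $p=\gcd(n,m)\ge2$ with $(n+m)/p$ odd. The case $(n,m)=(16,12)$ of Ref. [2] has $p=4$. The vectors $G$ then generate $p\mathbb Z^2$, so the moiré potential

$$
W(\theta)=\sum_G(1-\cos G\cdot\theta)
$$

has one nondegenerate zero in each of $p^2$ cells. The zeros form the lattice $\Lambda=(2\pi/p)\mathbb Z^2$. Reversing the sign of $f$ only shifts the pattern by $(\pi/p,\pi/p)$.

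Write the orbital frequencies as $\Omega=2(K+\alpha)$, with $K\in\mathbb N^2$ and detuning $|\alpha_{x,y}|\le1/2$. A normalized envelope $u$ on the torus appears in the box as four reflected waves,

$$
\Psi(\mathbf x,t)=\frac{e^{-i\lambda t}}2\sum_{\sigma\in\{\pm1\}^2}\sigma_x\sigma_y\,e^{iK\cdot\sigma\mathbf x}\,u(\sigma\mathbf x-\Omega t,t). \tag{2}
$$

Here $\sigma\mathbf x=(\sigma_xx,\sigma_yy)$ and $\lambda=|K|^2-|\alpha|^2-4V$.

It is useful to regard $u(\theta_x,\theta_y)$ as the kernel of an operator, so that

$$
(uu^\dagger u)(\theta)=\int u(\theta_x,\theta_y')\,u^*(\theta_x',\theta_y')\,u(\theta_x',\theta_y)\,d\theta'.
$$

For a density $\varrho$, let $\bar\varrho_x=\int\varrho\,d\theta_y$ and $\bar\varrho_y=\int\varrho\,d\theta_x$. With $\varrho=|u|^2$, the envelope equation is

$$
i\partial_tu=\big[(-i\nabla-\alpha)^2+VW\big]u+\gamma\big(\varrho+2\bar\varrho_x+2\bar\varrho_y+2\big)u+2\gamma\,uu^\dagger u. \tag{3}
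$$

Its validity is controlled by an integer $J\ge\max(n,m)$ such that

$$
|\Omega\cdot\ell|\ge30J^2\ \ \text{for }\ell\in\mathbb Z^2,\ 0<|\ell|_\infty\le4J,\qquad K_{\min}^2\ge5JK_{\max}. \tag{4}
$$

For a fixed irrational ratio $\Omega_x/\Omega_y$, one can take $J\to\infty$ as $|\Omega|\to\infty$. Periodic drives are also allowed. For example, Eq. (4) holds for

$$
\Omega_x=\nu\Omega_y,\qquad \nu\in p\mathbb Z,\qquad 4J<\nu\le5J,\qquad \Omega_y\ge60J^2. \tag{5}
$$

Let $\|\cdot\|_A$ be the sum of the moduli of the Fourier coefficients, with box functions extended oddly. This norm dominates the maximum norm.

**Theorem 1.** *Assume Eq. (4). Let $u$ solve Eq. (3) with $\sum_j(1+|j|)|\hat u_j(t)|\le M$ for $0\le t\le t_*$. If $\|\psi(0)-\Psi(0)\|_A\le1/J$, then*

$$
\|\psi(t)-\Psi(t)\|_A\le Ce^{Ct}/J
$$

*for $t\le t_*$, as long as the right side is at most one. The constant $C$ depends only on $M,V,\gamma,S,n,m$.*

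The nonlocal terms of Eq. (3) carry the same coupling as the contact term, however fast the drive. The line averages describe waves sweeping through one another, as in the amplitude equations for counterpropagating wave trains [9]. The last term is four-wave mixing among the four reflections.

Equation (3) conserves the norm and the energy

$$
E[u]=\int\big(|(\nabla-i\alpha)u|^2+VW|u|^2\big)+\frac\gamma2I(|u|^2)+\gamma P(u), \tag{6}
$$

where

$$
I(\varrho)=\int\varrho^2+2\int\bar\varrho_x^2+2\int\bar\varrho_y^2,\qquad P(u)=\operatorname{Tr}\big[(uu^\dagger)^2\big].
$$

The quantity $P$ is the purity of the reduced state of one coordinate. Repulsion therefore favors entanglement between the two directions of motion. By a ground state we mean a normalized minimizer of Eq. (6), with energy $E_{\min}$.

*Regional superfluid*—As in Ref. [2], we measure coherence by

$$
C_u(a)=\int u^*(\theta)\,u(\theta+a)\,d\theta.
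$$

Let $\phi>0$ minimize Eq. (6) with the term $\gamma P$ omitted and $\alpha=0$. This minimizer is unique up to a phase and is moiré periodic, so $C_\phi(a)=1$ for all $a\in\Lambda$. The same holds for a purely contact repulsion. Density couplings alone thus give no regional ground state.

Let $Q_{ij}$ be the square cell centered at $a_{ij}=2\pi(i,j)/p$. Define orthonormal cell orbitals and their amplitudes by

$$
w_{ij}=p\,\phi\,e^{i\alpha\cdot(\theta-a_{ij})}\mathbf 1_{Q_{ij}},\qquad F_{ij}=p\langle w_{ij},u\rangle.
$$

The projection of $u$ onto these orbitals is $u_F=p^{-1}\sum F_{ij}w_{ij}$, and we set $d=\|u-u_F\|_2$. A *complex Hadamard matrix* has $|F_{ij}|=1$ and $FF^\dagger=p\mathbb 1$ [10]. The Fourier matrix $F_{jk}=e^{2\pi ijk/p}$ is an example for every $p$.

Three numbers characterize $\phi$:

- Its purity is $P_0=P(\phi)$.
- The intracell gap $\Delta$ is the largest constant with $\int_{Q_{00}}\phi^2|\nabla g|^2\ge\Delta\min_z\int_{Q_{00}}\phi^2|g-z|^2$ for all $g$.
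- The cost of separating the cells is $\varepsilon=\inf_\chi\int\phi^2[|\nabla\chi|^2+(1-\chi)^2]$, over Lipschitz functions $0\le\chi\le1$ that vanish on all cell boundaries.

**Theorem 2.** *Every normalized $u$ with $E[u]\le E_{\min}+\delta$ satisfies*

$$
\frac\Delta2d^2+\frac\gamma2\big\||u|^2-\phi^2\big\|_2^2+\frac{\gamma P_0}{p^2}\Big\|\frac{FF^\dagger}p-\mathbb 1\Big\|_{\rm HS}^2\le\delta+23\varepsilon+20\gamma\sqrt\varepsilon+\frac{13\gamma^2}\Delta. \tag{7}
$$

*For fixed $\gamma>0$ and large $V$, one has $\Delta\ge c\sqrt V$, $P_0\ge c$, and $\varepsilon\le Ce^{-c\sqrt V}$. Every ground state then obeys, uniformly in $\alpha$,*

$$
d=O(V^{-1/2}),\qquad |F_{ij}|=1+O(V^{-1/4}),\qquad FF^\dagger=p\mathbb 1+O(V^{-1/4}),
$$

*and*

$$
C_u(2\pi k/p,0)=O(V^{-1/4}),\qquad C_u(0,2\pi k/p)=O(V^{-1/4}),\qquad k=1,\dots,p-1. \tag{8}
$$

The density couplings fill all cells equally, and the gap locks the phase within each cell. The ring exchange then makes different rows of $F$ orthogonal, which removes the coherence at every nonzero axial moiré displacement. This requires neither disorder nor Mott physics.

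Other directions are constrained on average. For Hadamard $F$, the mean of $|C_{u_F}(a)|^2$ over the $p^2$ moiré translations is at most $1/p$. Coherence along a particular diagonal is not excluded.

This spatial order is also temporal order. The drive (5) has period $T=2\pi/p\Omega_y$, and one period translates the envelope by one cell along $\theta_y$.

**Corollary.** *Fix $\gamma>0$ and $\xi>0$. There are $V_0$ and $\delta>0$ with the following property. Let $V\ge V_0$, and let $u(0)\in H^3$ be normalized with energy at most $E_{\min}+\delta$. For any $t_*$ and all sufficiently large $J$ in Eq. (5), every solution of Eq. (1) with $\|\psi(0)-\Psi(0)\|_A\le1/J$ satisfies*

$$
|\langle\psi(t),\psi(t+kT)\rangle|\le\xi\quad(1\le k<p),\qquad|\langle\psi(t),\psi(t+pT)\rangle|\ge1-\xi \tag{9}
$$

*for all $0\le t\le t_*$. For ground states one can take $t_*=c\ln J$.*

The condensate is thus nearly orthogonal to itself after each of the first $p-1$ periods, and it returns after $p$ periods. No tuning of the detuning is needed, and the effect holds for an open set of envelopes. For $(n,m)=(16,12)$, it gives the factor of four reported in Ref. [2].

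The order is visible in the density. The laboratory column density is

$$
\int|\Psi|^2dy=\frac12\sum_{\sigma,\sigma'=\pm1}\sigma\sigma'e^{i(\sigma-\sigma')K_xx}\,(uu^\dagger)(\sigma x-\Omega_xt,\sigma'x-\Omega_xt)+O(1/J).
$$

For a Hadamard state, the blocks of $u_Fu_F^\dagger$ between different rows vanish. Crossing rows therefore leave no fringes in the column density, whereas they do for $\phi$.

Symmetry breaking does not require a deep lattice. Call $u$ *symmetric* if every translation in $\Lambda$ changes it only by a phase. Such a state follows the periodicity or quasiperiodicity of the drive.

**Theorem 3.** *Let $p\ge3$.*

*(a) For any $V$ and $\alpha$, a symmetric state with $\gamma P(u)>1$ is not a local energy minimum.*

*(b) There is a $\gamma_0$, depending only on $n,m$, such that for $\gamma>\gamma_0$ no ground state is symmetric, for any $V\ge0$ and any $\alpha$.*

*(c) For $V=0$ and $\alpha=0$, the threshold is exactly $\gamma=1$. The ground state is uniform for $\gamma\le1$, and no ground state is symmetric for $\gamma>1$.*

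The coupling used in Ref. [2] is $\gamma\approx5.07$. At that value, part (a) rules out every symmetric state with purity above $0.2$.

*Conclusion*—We have derived the interacting theory of the lattice-free moiré time crystal and shown that wall reflections make regional superfluidity a ground-state property. Any repulsion produces Hadamard order in a deep lattice, and strong repulsion breaks time-translation symmetry at every depth.

Several questions remain. We have not evaluated $V_0$ or $\gamma_0$, so we do not assert that the simulated point of Ref. [2] lies in the Hadamard regime. We do not determine which Hadamard matrix is selected, and a slow drift among such matrices is not excluded.

Finally, Eq. (7) holds for all times under Eq. (3), but our control of the laboratory equation extends only to times of order $\ln J$. This covers a number of drive periods that diverges with $\Omega$. Beyond it, collisions may amplify other momenta on the circle $|k|=|K|$, and we make no claim about the much longer lifetimes estimated in Ref. [2].

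---

# Supplemental Material

## S1. Secular Approximation with Interactions

We prove Theorem 1 by averaging in the Wiener algebra, following the method of Ref. [11]. Extend $\psi$ oddly and $S$ evenly in each coordinate. Equation (1) then holds on the torus. The norm $\|\cdot\|_A$ is submultiplicative and is preserved by the free evolution.

In Eq. (2), the envelope mode $j$ produces the wave vectors $\sigma(K+j)$. Their free energy is

$$
|K+j|^2=\lambda+4V+\Omega\cdot j+e(j),\qquad e(j)=|j-\alpha|^2.
$$

Write $\hat u_j=e^{-i[e(j)+4V]t}b_j$. The linear parts of Eqs. (1) and (3) then match.

**The drive.** A Fourier component $g$ of $S(x)S(y)$ takes $\sigma(K+j_1)$ to $\sigma(K+j)$, with $j=j_1+\sigma g$. The frequency mismatch is

$$
\omega=\Omega\cdot\ell+e(j)-e(j_1),\qquad\ell=\sigma g\mp G.
$$

We call a term secular when $\ell=0$. The secular terms sum to the potential $-V\sum_G\cos G\cdot\theta=VW-4V$.

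**The interaction.** Consider one Cartesian component of a product $\Psi\Psi^*\Psi$. Let the three factors have signs $\sigma_1,\sigma_2,\sigma_3$ and envelope indices $j_1,j_2,j_3$. When the output wave number has the form $\sigma(K+j)$, put $\ell=j-j_1+j_2-j_3$. The possibilities are:

| $(\sigma_1,\sigma_2,\sigma_3)$ | Output wave number | $\ell$ |
|---|---|---|
| $(\sigma,\sigma,\sigma)$ | $\sigma(K+j_1-j_2+j_3)$ | $0$ |
| $(\sigma,-\sigma,-\sigma)$ | $\sigma(K+j_1+j_2-j_3)$ | $2(j_2-j_3)$ |
| $(-\sigma,-\sigma,\sigma)$ | $\sigma(K-j_1+j_2+j_3)$ | $2(j_2-j_1)$ |
| $(\sigma,-\sigma,\sigma)$ | $\sigma(3K+j_1+j_2+j_3)$ | third harmonic |

In the first three rows, $\sigma_1\sigma_2\sigma_3=\sigma$, which is the sign required by Eq. (2). If neither component is a third harmonic, the mismatch is

$$
\omega=\Omega\cdot\ell+e(j)-e(j_1)+e(j_2)-e(j_3).
$$

The secular terms, those with $\ell=0$ in both components, give the nonlinearity $\gamma\mathcal N(u)$, where

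$$
\widehat{\mathcal N(u)}_j=\sum_{j_1-j_2+j_3=j}\ \prod_{s=x,y}\big(1+\delta_{j_{1s},j_{2s}}+\delta_{j_{2s},j_{3s}}\big)\,\hat u_{j_1}\hat u_{j_2}^*\hat u_{j_3}. \tag{S1}
$$

The product expands into nine terms:

- The term with no Kronecker delta is $\varrho u$.
- The four terms with one delta give $2\bar\varrho_xu+2\bar\varrho_yu$.
- The two terms pairing the same factors in both directions give $2\|u\|_2^2u$.
- The two terms pairing different factors give $2uu^\dagger u$.

This is Eq. (3).

**The remainder.** Thus $\Psi$ solves Eq. (1) up to the sum $\mathcal R$ of the nonsecular terms. In the interaction picture,

$$
e^{-it\nabla^2}\mathcal R(t)=\sum_\kappa c_\kappa(t)\,e^{i\omega_\kappa t}e^{ik_\kappa\cdot\mathbf x}.
$$

Each $c_\kappa$ is a fixed multiple of $b_{j_1}b_{j_2}^*b_{j_3}$ or of $s_{g_x}s_{g_y}b_{j_1}$. The weights in Eq. (S1) are at most nine, so $\sum_j|\dot b_j|\le C$. Hence $\sum_\kappa(|c_\kappa|+|\dot c_\kappa|)\le C$.

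The terms in which some $j_i$ or $g$ has maximum norm above $J$ have total weight at most $C/J$. This follows from the bound $M$ and the decay of $s_j$.

Every other term has $|\omega_\kappa|\ge J^2$. Without a third harmonic, $0<|\ell|_\infty\le4J$, and the $e$ terms total at most $29J^2$ in modulus. The first condition in Eq. (4) then gives the claim.

A component with a third harmonic contributes at least $8K_s^2-16K_sJ-2J^2$ to the mismatch. A component without one contributes at least $-8K_sJ-2J^2$. The second condition in Eq. (4) implies $K_{\max}\ge5J$ and gives

$$
\omega_\kappa\ge8K_{\min}^2-32JK_{\max}-4J^2\ge J^2.
$$

Integrating these terms by parts in time yields

$$
\Big\|\int_0^te^{-it'\nabla^2}\mathcal R(t')\,dt'\Big\|_A\le\frac{C(1+t)}J.
$$

Let $z(t)=\|\psi(t)-\Psi(t)\|_A$, and note that $\|\Psi\|_A\le2M$. While $z\le2$, Duhamel's formula gives

$$
z(t)\le\frac{C(1+t)}J+C\int_0^tz(t')\,dt'.
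$$

Gronwall's inequality and continuation of the local solution prove Theorem 1. ∎

**Regularity.** By Eq. (S1), $\|\mathcal N(u)\|_{H^s}\le C_s\|u\|_A^2\|u\|_{H^s}$ for $s\ge0$. Splitting the Fourier sum into low and high modes gives the Brezis-Gallouët bound [12],

$$
\|u\|_A^2\le C(1+\|u\|_{H^1}^2)\ln(e+\|u\|_{H^3}).
$$

All terms of the conserved energy are nonnegative, so $\|u\|_{H^1}$ stays bounded. Solutions in $H^3$ are therefore global. They satisfy the hypothesis of Theorem 1 on every finite interval, uniformly in $\alpha$.

Ground states exist because $H^1$ embeds compactly in $L^4$. Equation (S1) and the embedding $H^1\subset L^6$ give $\mathcal N(u)\in L^2$. The stationary equation then gives $u\in H^2$, and iteration gives smoothness. A ground state evolves only by a phase, so its bound $M$ is independent of time.

## S2. Ground-State Representation and the Hadamard Bound

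Without the purity term and at $\alpha=0$, replacing $u$ by $|u|$ does not raise the energy. There is thus a nonnegative minimizer $\phi$, with energy $E_\phi$. It is smooth and strictly positive, and it satisfies

$$
-\nabla^2\phi+(VW+\gamma U)\phi=\mu\phi,\qquad U=\phi^2+2\overline{(\phi^2)}_x+2\overline{(\phi^2)}_y. \tag{S2}
$$

We use the substitution of Ref. [13]. Write a normalized state as $u=\phi h$, integrate by parts using Eq. (S2), and expand the quadratic form $I$ about $\phi^2$. This gives the exact identity

$$
E[u]=E_\phi+D(u)+\frac\gamma2I(|u|^2-\phi^2)+\gamma P(u),\qquad D(u)=\int\phi^2|(\nabla-i\alpha)h|^2. \tag{S3}
$$

Dropping $P$ and setting $\alpha=0$ shows that $\phi$ is unique up to a phase. It therefore inherits the periodicity of $W$ and its evenness in each coordinate. The same argument applies if $I(\varrho)$ is replaced by any positive multiple of $\int\varrho^2$.

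We need two properties of the purity. First, $P^{1/4}$ is the Schatten 4-norm, which is bounded by the Hilbert-Schmidt norm $\|u\|_2$. Hence

$$
|P(u)-P(v)|\le4\|u-v\|_2\qquad\text{for }\|u\|_2,\|v\|_2\le1. \tag{S4}
$$

Second, as an operator $u_F$ equals $(F/p)\otimes w_{00}$. The factor $e^{i\alpha\cdot\theta}$ acts by unitaries on the two sides, so $P(w_{00})=P_0$.

Put $Z=FF^\dagger/p-\mathbb 1$. Since $\|u_F\|_2^2=1-d^2$, we have $\operatorname{Tr}Z=-pd^2$. It follows that

$$
P(u_F)=\frac{P_0}{p^2}\operatorname{Tr}\big[(\mathbb 1+Z)^2\big]=\frac{P_0}p(1-2d^2)+\frac{P_0}{p^2}\|Z\|_{\rm HS}^2. \tag{S5}
$$

This is the identity underlying the Welch bound [14].

**Upper bound.** Choose a Hadamard matrix $H_{ij}=e^{i\beta_{ij}}$ with $|\beta_{ij}|\le\pi$. On $Q_{ij}$, put $\Theta=\beta_{ij}+\alpha\cdot(\theta-a_{ij})$. Then $|\Theta|\le3\pi/2$ and $u_H=\phi e^{i\Theta}$.

For an admissible cutoff $\chi$, the trial state $v=\phi e^{i\chi\Theta}$ lies in $H^1$ and has density exactly $\phi^2$. Because $(3\pi/2)^2+|\alpha|^2<23$, both

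$$
D(v)=\int\phi^2|\Theta\nabla\chi-(1-\chi)\alpha|^2\qquad\text{and}\qquad\|v-u_H\|_2^2
$$

are at most $23\int\phi^2[|\nabla\chi|^2+(1-\chi)^2]$. Using Eqs. (S3)–(S5) and taking the infimum over $\chi$, we obtain

$$
E_{\min}\le E_\phi+\frac{\gamma P_0}p+23\varepsilon+20\gamma\sqrt\varepsilon. \tag{S6}
$$

**Lower bound.** In each cell, apply the definition of $\Delta$ to $g=he^{-i\alpha\cdot(\theta-a_{ij})}$. This gives $D(u)\ge\Delta d^2$. Equations (S4) and (S5), with $P_0\le1$, $d\le1$, and $p\ge2$, give

$$
P(u)\ge\frac{P_0}p+\frac{P_0}{p^2}\|Z\|_{\rm HS}^2-5d.
$$

We also have $I(\varrho)\ge\|\varrho\|_2^2$ for real $\varrho$, and $5\gamma d\le\Delta d^2/2+13\gamma^2/\Delta$. Inserting these bounds in Eq. (S3) and comparing with Eq. (S6) proves Eq. (7).

**Moduli and coherence.** The weight of $u$ in $Q_{ij}$ is $|F_{ij}|^2/p^2$ plus the weight of $u-u_F$ there. Therefore

$$
\frac1{p^2}\sum_{ij}\big||F_{ij}|^2-1\big|\le\big\||u|^2-\phi^2\big\|_2+d^2. \tag{S7}
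$$

The projection $u\mapsto u_F$ commutes with moiré translations, so $|C_u(a)-C_{u_F}(a)|\le d^2$ for $a\in\Lambda$. With indices taken modulo $p$ and $k\ne0$,

$$
C_{u_F}(2\pi k/p,0)=\frac1{p^2}\sum_{ij}F_{ij}^*F_{i+k,j}=\frac1p\sum_iZ_{i+k,i}.
$$

Since $F^\dagger F$ and $FF^\dagger$ have the same spectrum, the other axis obeys the same bound:

$$
|C_u(2\pi k/p,0)|,\ |C_u(0,2\pi k/p)|\le p^{-1/2}\|Z\|_{\rm HS}+d^2. \tag{S8}
$$

Finally, let $F$ be Hadamard and let $X$ be the cyclic row shift. The matrix $Y=F^\dagger X^kF/p$ is unitary, and $C_{u_F}(a_{kl})=p^{-1}\sum_jY_{j,j+l}$. The Cauchy-Schwarz inequality gives $\sum_l|C_{u_F}(a_{kl})|^2\le1$ for each $k$. This is the average bound quoted in the main text.

## S3. Deep-Lattice Estimates

In this section, constants depend only on $\gamma,n,m$. Let $r$ be the distance to $\Lambda$, so that $c_0r^2\le W\le Cr^2$.

A trial state with a bump of radius $V^{-1/4}$ in each cell gives $E_\phi\le C\sqrt V$. Hence $\mu\le2E_\phi\le\mu_*:=C_1\sqrt V$. Evaluating Eq. (S2) at a maximum of $\phi$ gives $\gamma\max\phi^2\le\mu$, so $0\le\gamma U\le5\mu_*$.

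Let $B\subset Q=Q_{00}$ be the disk $c_0Vr^2\le2\mu_*$. Its radius $R$ is a constant times $V^{-1/4}$. For large $V$, the concentric disk of radius $4R$ lies in $Q$, and on it $|VW+\gamma U-\mu|\le C/R^2$. Harnack's inequality for positive solutions [15], applied after rescaling by $R$, gives

$$
\max_B\phi\le C\min_B\phi. \tag{S9}
$$

Evenness and periodicity imply that the normal derivative of $\phi$ vanishes on $\partial Q$. Integration by parts therefore gives, for every $g\in H^1(Q)$,

$$
\begin{aligned}
\int_Q\phi^2|\nabla g|^2&=\int_Q|\nabla(\phi g)|^2+\int_Q(VW+\gamma U-\mu)\phi^2|g|^2\\
&\ge\int_Q(c_0Vr^2-\mu_*)\phi^2|g|^2\\
&\ge\mu_*\Big(\int_{Q\setminus B}-\int_B\Big)\phi^2|g|^2.
\end{aligned}\tag{S10}
$$

**Gap.** Subtract from $g$ its unweighted mean over $B$. The Poincaré inequality on a disk and Eq. (S9) give $\int_B\phi^2|g|^2\le CR^2\int_B\phi^2|\nabla g|^2$. By Eq. (S10),

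$$
\int_Q\phi^2|g|^2\le(\mu_*^{-1}+2CR^2)\int_Q\phi^2|\nabla g|^2.
$$

Thus $\Delta\ge c\sqrt V$.

**Purity.** Taking $g=1$ in Eq. (S10) shows that $B$ holds at least half the weight of the cell. By Eq. (S9), $|w_{00}|\ge c/R$ on $B$. The overlap of $|w_{00}|$ with the normalized indicator of a coordinate square inscribed in $B$ is therefore at least $c$. That indicator is a product function, so the largest singular value of $|w_{00}|$ is at least $c$. Hence $P_0\ge c^4$.

**Separation cost.** Take the Agmon weight [16] $g=\exp(b\sqrt V\,r^2)$, with $4b^2=c_0/2$. The middle line of Eq. (S10) becomes

$$
\int_Q(c_0Vr^2/2-\mu_*)\phi^2g^2\le0.
$$

The bracket is at least $\mu_*$ for $r\ge\sqrt2R$, and it is at least $-\mu_*$ everywhere. Since $g\le C$ for $r\le\sqrt2R$, we obtain $\int_Q\phi^2g^2\le C$.

The weight of $\phi$ in the region $r\ge\pi/2p$ is thus at most $Ce^{-c\sqrt V}$. Choosing a fixed cutoff with $\chi=1$ for $r\le\pi/2p$ and $\chi=0$ for $r\ge\pi/p$ gives $\varepsilon\le Ce^{-c\sqrt V}$.

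The right side of Eq. (7) is consequently $\delta+O(V^{-1/2})$. Together with Eqs. (S7) and (S8), this completes the proof of Theorem 2. ∎

## S4. Stability of the Subharmonic Response

Two terms of Eq. (2) with different $\sigma$ can share a wave vector only if an envelope index is at least $K_{\min}$ in modulus. Their overlap is therefore $O(M^2/K_{\min})$. The same observation gives the column density in the main text. The terms with equal $\sigma$ give

$$
\langle\Psi(t),\Psi(t+\tau)\rangle=e^{-i\lambda\tau}\int u^*(\theta,t)\,u(\theta-\Omega\tau,t+\tau)\,d\theta+O(1/J). \tag{S11}
$$

For the drive (5), $\Omega T\equiv(0,2\pi/p)$ modulo $2\pi$, and $pT=O(J^{-2})$. On a finite time interval, $\|\partial_tu\|_2$ is bounded by Sec. S1. Theorem 1 and Eq. (S11) thus give

$$
|\langle\psi(t),\psi(t+kT)\rangle|=|C_{u(t)}(0,-2\pi k/p)|+o(1),\qquad k=1,\dots,p,
$$

as $J\to\infty$, uniformly for $t\le t_*$.

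Energy conservation keeps Eq. (7) valid at all times. Choose $V_0$ and $\delta$ so that Eq. (S8) is at most $\xi/2$. This proves the first part of Eq. (9). The second follows from $C_u(0,-2\pi)=1$.

For a ground state, $M$ is independent of time. The error is then $O(J^{-1/2})$ up to $t_*=(2C)^{-1}\ln J$. ∎

## S5. Symmetry Breaking at Arbitrary Depth

**Proof of Theorem 3(a).** Let $u$ be symmetric. Set $u_s=ue^{isg}$ with $g=2\sin\theta_x\sin\theta_y$, which leaves the density unchanged.

The density and current of $u$ have Fourier components only in $p\mathbb Z^2$. The gradient $\nabla g$ has components $(\pm1,\pm1)$, and $|\nabla g|^2=2-2\cos2\theta_x\cos2\theta_y$. For $p\ge3$, the kinetic energy therefore rises by exactly $2s^2$.

The purity is

$$
P(u_s)=\int u(\theta_x,\theta_y)\,u^*(\theta_x',\theta_y)\,u(\theta_x',\theta_y')\,u^*(\theta_x,\theta_y')\,e^{is\Gamma}\,d\theta\,d\theta',
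$$

where

$$
\Gamma=2(\sin\theta_x-\sin\theta_x')(\sin\theta_y-\sin\theta_y').
$$

The product of the four wave functions has period $2\pi/p$ in each of the four variables separately, because the translation phases cancel in pairs. We may therefore average $e^{is\Gamma}$ over these shifts. For $p\ge3$, the average of $\Gamma$ is $0$ and that of $\Gamma^2$ is $4$. Hence

$$
E[u_s]-E[u]=2s^2\,[1-\gamma P(u)]+O(s^3).
$$

This is negative for small $s\ne0$ when $\gamma P(u)>1$. ∎

**Proof of Theorem 3(b).** We bound the purity of any ground state from below, in the spirit of the uncertainty relations for mixed states [17]. Constants now depend only on $n,m$.

Let $\gamma\ge1$ and $R=\min\{\pi/p,(\gamma/V)^{1/4}\}$, with $R=\pi/p$ if $V=0$. Take a trial state with a bump of radius $R$ in each cell. Since $I(\varrho)\le5\int\varrho^2$, $P\le1$, and $VR^2\le\gamma/R^2$, we get $E_{\min}\le C\gamma/R^2$.

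Every ground state therefore satisfies

$$
\|\partial_{\theta_x}u\|_2\le C\sqrt\gamma/R,\qquad\int r^2|u|^2\le CR^2.
$$

The second bound is trivial if $R=\pi/p$. Otherwise it follows from $c_0V\int r^2|u|^2\le E_{\min}$ and $VR^4=\gamma$.

Divide the $\theta_x$ circle into equal intervals of length comparable to $c_1R/\sqrt\gamma$. Keep those that come within $C_2R$ of $(2\pi/p)\mathbb Z$. Their number is $N_0\le C\sqrt\gamma$. Let $\Pi$ be the rank-$N_0$ projection onto functions that are constant on each kept interval and zero elsewhere.

For $c_1$ small, the Poincaré inequality bounds the error on the kept intervals by $1/4$. For $C_2$ large, Chebyshev's inequality bounds the weight on the discarded intervals by $1/4$. Thus $\operatorname{Tr}(\Pi uu^\dagger)\ge1/2$, and the Cauchy-Schwarz inequality gives

$$
P(u)\ge\frac1{4N_0}\ge\frac c{\sqrt\gamma}.
$$

For $\gamma>\gamma_0=\max(1,c^{-2})$, every ground state has $\gamma P>1$. By part (a), it cannot be symmetric. ∎

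**Proof of Theorem 3(c).** Let $\zeta$ be the largest eigenvalue of $uu^\dagger$. The weight of the zero Fourier mode in either coordinate is at most $\zeta$, so $\|\nabla u\|_2^2\ge2(1-\zeta)$. Also $I(|u|^2)\ge5$ and $P\ge\zeta^2$. Therefore

$$
E[u]-E[1]\ge(1-\zeta)\,[2-\gamma(1+\zeta)].
$$

For $\gamma\le1$, the right side is positive unless $\zeta=1$. When $\zeta=1$, we have $P=1$, and a minimizer must have zero kinetic energy. The ground state is thus uniform.

For $\gamma>1$, suppose a ground state is symmetric. It can be written as $u=e^{iq\cdot\theta}v(p\theta)$, with $q\in\mathbb Z^2$, $|q|_\infty\le p/2$, and $v$ a function on the torus. The states $u$ and $v$ have the same norm, $I$, and $P$.

Since $|q+pk|\ge(p/2)|k|$ for all $k\in\mathbb Z^2$ and $p\ge3$, the state $v$ has strictly lower kinetic energy unless it is constant. Hence $u$ is a plane wave. It then has $\gamma P=\gamma>1$, which contradicts part (a). ∎
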